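\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\renewcommand{\thethm}{\thesection\Alph{thm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\e{\mathfrak{e}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\s{\mathfrak{s}}
\def\dd{\mathfrak{d}}
\def\fsl{\mathfrak{sl}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\PV{\mathrm{PV}}
\def\SL{\mathrm{SL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Twisting interacting supergravity]{Twisting interacting supergravity\\ in ten and eleven dimensions}
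\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the holomorphic twists of eleven-dimensional and type IIB supergravity, with all interactions, on flat space and on Calabi--Yau fivefolds. The first is the theory conjectured by Raghavendran, Saberi and Williams. The second is minimal BCOV theory, as conjectured by Costello and Li, with potentials for three of its fields. Saberi and Williams had computed both twists in the free limit on flat space. We show that the linearized twist is fixed by the on-shell supermultiplet, and that the super Poincar\'e algebra then leaves no freedom in the interactions. The holomorphic twists of type IIA and type I supergravity follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Costello and Li \cite{CL} defined a twist of supergravity to be perturbation theory around a background in which the bosonic ghost for local supersymmetry is nonzero. They conjectured that the holomorphic twist of type IIB supergravity, on flat space or on a Calabi--Yau fivefold, is minimal BCOV theory. Raghavendran, Saberi and Williams \cite{RSW} later constructed an interacting theory whose symmetries form a central extension of Kac's Lie superalgebra $E(5|10)$ \cite{Kac}. They conjectured that it is the holomorphic twist of eleven-dimensional supergravity. Much of twisted holography takes these two proposals as its starting point.

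Saberi and Williams \cite{SW} computed both twists in the free limit on flat space, using pure spinor superfields. For the maximal twist in eleven dimensions, the free computation is due to Eager and Hahner \cite{EH}, and the interacting one to Hahner and Saberi \cite{HS}. The latter paper, which builds on Cederwall's action \cite{Ced1,Ced2}, also gives an interacting pure spinor model of the holomorphic twist. Its comparison with \cite{RSW} is recorded as open in \cite{KSSV}. For type IIB we know of no derivation of the twisted interactions from supergravity.

We prove the following. Here $X$ is flat $\C^5$, or more generally a Ricci-flat K\"ahler fivefold with a parallel holomorphic volume form.

\begin{mainthm}\label{main11}
The holomorphic twist of eleven-dimensional supergravity on $X\times\R$ is quasi-isomorphic, as a sheaf of $L_\infty$ algebras, to the theory of \cite{RSW}. On flat space the equivalence identifies the BV symplectic forms, up to a constant factor and a homotopy, and the twist of the pure spinor model of \cite{HS} is equivalent to the same theory.
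\end{mainthm}

\begin{mainthm}\label{main10}
The twist of type IIB supergravity on $X$ by any holomorphic supercharge is, up to quasi-isomorphism of sheaves of $L_\infty$ algebras, a central extension of minimal BCOV theory by a constant sheaf of rank three. The extension is given by the cocycles \eqref{eq:ext10}.
\end{mainthm}

The extension introduces potentials for closed one-, two- and three-forms, as is already visible in \cite{SW}. Type IIA and type I supergravity are treated in Corollary~\ref{cor:IIA}. All statements are classical and perturbative. We do not compare pairings in type IIB or on curved backgrounds, and we do not treat flux backgrounds.

The proofs use only three standard properties of the untwisted theories: the dimensions of the fields, the on-shell spectrum, and the symmetry algebra of flat space. We recover the linearized twist from its restriction to nonzero momenta, by an argument in the style of Horrocks \cite{Hor}. We then encode the interacting theory in its jets at a point, as in the parent formulation of gauge theories \cite{BG} and in formal geometry \cite{GK,Kap}. The minimal model of the jets turns out to be rigid, by a transitivity argument of the kind introduced by Tanaka \cite{Tan}. The relevance of $E(5|10)$ was first suggested by Cederwall \cite{Ced3}, and Tanaka prolongations of twisted supersymmetry algebras are studied in \cite{HRSW}.

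\subsection*{Notation}
All fields are complexified. Signs are governed by a total parity, which is independent of the other gradings. The brackets of an $L_\infty$ algebra are written $\ell_n$, its Chevalley--Eilenberg algebra $C(\h)$, and the differential of that algebra $\dd$. ``Invariant'' means $\SL(5)$-invariant unless we say otherwise.

\section{Background}

\subsection{Supersymmetry algebras and gradings}
Let $d=11$ or $d=10$, the latter meaning type IIB. We write $\R^d$ as $\C^5\times\R$ or $\C^5$, with coordinates $z,\bar z,t$. The super Poincar\'e algebra is $\p=\mathfrak{so}(d)\ltimes(S\oplus V)$. The translations decompose as $V=L\oplus\bar V$, where $L$ is spanned by the $\partial_z$, and $\bar V$ by the $\partial_{\bar z}$ and $\partial_t$. Put $\Lambda^i=\wedge^iL$. Then
\[
S=\bigoplus_{i=0}^5\Lambda^i\quad(d=11),\qquad
S=\bigoplus_\pm\big(\Lambda^0_\pm\oplus\Lambda^2_\pm\oplus\Lambda^4_\pm\big)\quad(d=10),
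\]
where $\pm$ is the $R$-charge. The bracket sends $\Lambda^i\otimes\Lambda^j$ to the span of the $\partial_z$, $\partial_t$ or $\partial_{\bar z}$ when $i+j=6$, $5$ or $4$, and is otherwise zero. For $d=10$ it pairs opposite $R$-charges.

A \emph{holomorphic supercharge} is a nonzero element of $\Lambda^0$, or of $\Lambda^0_+\oplus\Lambda^0_-$. Let $Q$ span $\Lambda^0$ or $\Lambda^0_+$. For $d=10$, after rescaling and possibly exchanging $\pm$, every holomorphic supercharge is $Q+\tau Q^-$ with $Q^-$ spanning $\Lambda^0_-$. We keep $\tau$ as a parameter. We have $[Q,S]=\bar V$, and we need two subspaces of $S$:
\[
S'=\Lambda^4\oplus\Lambda^5,\quad \n_1=\Lambda^3\quad(d=11);\qquad
S'=\Lambda^4_-,\quad \n_1=\Lambda^2_-\oplus\Lambda^4_+\quad(d=10).
\]
The space $S'$ is abelian, and $[Q,-]$ maps it isomorphically to $\bar V$. The subalgebra $\n=\n_1\oplus L$ commutes with $Q$.

Untwisted theories carry a ghost degree $g$, in which gauge parameters, fields and field equations have degrees $0$, $1$ and $2$. They also carry a scaling weight $s$, equal to $2$ on the coordinates and $-1$ on $S$. Let $q$ be the Lorentz charge equal to $1$ on $L$ and to $i-\frac52$ on $\Lambda^i\subset S$. Define
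\[
\kappa=g-s,\qquad
\deg=\begin{cases}g-\frac s6-\frac q3,&d=11,\\[2pt] g-\frac s8-\frac q4+\frac R4,&d=10,\end{cases}
\qquad w=\deg-\kappa .
\]
For $d=10$ we also set $r=-\frac s8-\frac q4-\frac{3R}4$. Then $Q$ has $\kappa=\deg=1$ and $w=r=0$. From now on \emph{degree} means $\deg$ and \emph{weight} means $w$. The spaces $\n_1$ and $L$ have degree zero and weights $-1$ and $-2$.

\subsection{Twisting}
The next definition lists everything that we use about supergravity on flat space. We check it for the standard formulations in \S\ref{sec:form}.

\begin{dfn}\label{def:sugra}
A \emph{supergravity theory} consists of a finite-dimensional super vector space $E$ and of constant-coefficient polydifferential operators
\[
\ell_n^{(k)}\colon\Sym^kS\otimes\cL^{\otimes n}\to\cL\quad(n\ge1,\ k\ge0),\qquad \cL=C^\infty(\R^d)\otimes E .
\]
The space $E$ is a $\mathrm{Spin}(d)$-module graded by $g$, $s$ and, if $d=10$, by $R$. The operators are equivariant, preserve $s$ and $R$, and have ghost degree $2-n-k$. For $Q'$ zero or a holomorphic supercharge, the operations
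\[
\ell_n^{Q'}=\sum_k\frac1{k!}\,\ell_n^{(k)}(Q',\dots,Q';-)
\]
form an $L_\infty$ structure, the \emph{twist} by $Q'$. We require the following.
\begin{itemize}
\item[(S1)] On $E$ we have $\kappa_0-9\le\kappa\le\kappa_0$, where $\kappa_0=4$ for $d=11$ and $\kappa_0=5$ for $d=10$.
\item[(S2)] On $U=V^*\setminus0$, the symbol complex $(\Sym V\otimes E,\ell^{(0)}_1)$ has cohomology in a single ghost degree. This cohomology is a vector bundle $\cH$ of rank $256$ on the null cone. The operators $\ell_1^{(1)}(\epsilon)$, for $\epsilon\in S$, anticommute with $\ell_1^{(0)}$ and satisfy the supersymmetry algebra on $\cH$.
\item[(S3)] In ghost degree zero, the $\ell^{(0)}_1$-cohomology of polynomial sections is the Lie superalgebra $\p$, and $\ell^{(1)}_1$ induces the adjoint action on it. In other ghost degrees, all classes with $\kappa\ge1$ are Lorentz scalars.
\end{itemize}
\end{dfn}

The bracket $\ell_n^Q$ changes $\kappa$ and $\deg$ by $2-n$, and it preserves $w$ and $r$.

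\subsection{Jet algebras}
Let $B=\wedge(V^*)\otimes\C[\tau]$, omitting $\tau$ if $d=11$. The odd generators $dx$ have $(g,s)=(1,2)$. The even generator $\tau$ has $(g,s,q,R)=(1,1,\frac52,1)$.

A \emph{jet algebra} is a graded $\SL(5)$-module $\g$ with a homogeneous, equivariant, $B$-linear $L_\infty$ structure on $\g_B=B\otimes\g$. We require that $\kappa$ be integer-valued and bounded above on $\g$, with finite-dimensional components $\g^\kappa$. We write $H(\g)$ for the cohomology obtained after setting $dx=\tau=0$. An \emph{equivalence} is a homogeneous, equivariant, $B$-linear $L_\infty$ morphism that induces an isomorphism on $H$.

The jet algebra of a twisted theory is $\g=\C[x]\otimes E$, with the brackets $\ell_n^{Q+\tau Q^-}$ and with $-dx^\mu\partial_\mu$ added to the differential. Conversely, a jet algebra and a value of $\tau$ determine a sheaf of $L_\infty$ algebras on $\R^d$, the Spencer complex
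\[
\Sp(\g)=\prod_\kappa\Omega^\bullet(\R^d)\otimes\g^\kappa ,
\]
in which the de Rham differential is added to $\ell_1$.

\begin{lem}\label{lem:spencer}
\textup{(a)} Taylor expansion is a strict quasi-isomorphism from a twisted theory to the Spencer complex of its jet algebra.
\textup{(b)} Equivalences induce quasi-isomorphisms of Spencer complexes.
\textup{(c)} Every jet algebra is equivalent to a \emph{minimal} one, with underlying space $H(\g)$.
\end{lem}

\begin{proof}
(a) The map $f\mapsto f(x+y)$ commutes with constant-coefficient operators. By the formal Poincar\'e lemma, $(\Omega^\bullet[[y]],\,d-dx^\mu\partial_{y^\mu})$ is a finite resolution of $C^\infty$.

(b) Filter by form degree. Terms containing $\tau$ lower $w$, so on the associated graded we may filter again by $w$. This filtration is finite on each $\g^\kappa$, and it reduces us to $dx=\tau=0$.

(c) Apply homotopy transfer along an equivariant homogeneous contraction. The sums are finite in each arity, because the $dx$ are nilpotent and $\tau$ lowers $w$ without changing $\kappa$.
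\end{proof}

\subsection{The target algebras}\label{sec:target}
Let $\PV^k$ denote holomorphic $k$-vector fields on $\C^5$ with polynomial coefficients. Let $D^k\subset\PV^k$ be the divergence-free ones, and $D^k_m$ those with coefficients of degree $m$. For $k\le4$, the module $D^k_m$ is irreducible of highest weight $\varpi_k+m\varpi_4$. (We put $\varpi_0=\varpi_5=0$.)

For $d=11$, let $\m=E(5|10)=D^1\oplus D^3$. The summand $D^3$ is odd and is identified with closed two-forms. Vector fields act by the Lie derivative, and the bracket of two forms is their wedge product, regarded as a vector field. The weights of $D^1_m$ and $D^3_m$ are $2m-2$ and $2m-1$.

For $d=10$, let $\s=D^0\oplus\dots\oplus D^4$ with the Schouten bracket. Here $D^k_m$ has parity $k-1$, weight $2m+k-3$, and $r=k-1$. Let $\m=\s/D^0_0$ be the quotient by the constants.

In both cases $\m$ lies in degree zero, its part of negative weight is $\n$, and $D^1_1=\fsl(L)$. We write $\m^k$ for the image of $D^k$ in $\m$. A Chevalley--Eilenberg generator dual to an element $x$ has degree $1-\deg x$ and weight $-w(x)$. We denote the generators dual to $L$ and $\fsl(L)$ by $c$ and $A$. Those dual to $\n_1$ for $d=11$ are $\lambda_{ij}$. Those dual to $D^0_0$ and $D^0_1$ for $d=10$ are $\varphi$ and $v$.

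We now define an $L_\infty$ algebra $\e$. For $d=11$ it is the central extension of $\m$ found in \cite{RSW}:
\begin{equation}\label{eq:ext11}
C(\e)=C(\m)[b],\qquad \dd b=\Gamma=\lambda_{ij}c^ic^j .
\end{equation}
For $d=10$, let $\Theta\in C(\s)\otimes\s$ be the tautological even element, and let $\theta$ be its value at the origin of $\C^5$. Set
\begin{equation}\label{eq:ext10}
C(\e)=C(\s)[b_2,b_3,b_4],\qquad \dd b_j=\Gamma_j=\text{the five-vector component of }\theta^j/j! .
\end{equation}
These expressions are modelled on Barannikov's periods \cite{Bar}. They are cocycles because $\dd\Theta$ is a multiple of $[\Theta,\Theta]$, and $\Theta^{j-1}[\Theta,\Theta]$ is a multiple of $\dv(\Theta^{j+1})$, which has no five-vector component.

The line dual to $b$ has degree $-1$ and weight $-5$. The line dual to $b_j$ has $(\deg,w,r)=(2-j,\,5-3j,\,5-j)$. Each of these algebras $\h$ defines a jet algebra $\h_B$, by substituting $c-dz$ for $c$ in the formulas for $\dd$.

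\subsection{The structure of the proofs}
We first show that the jet algebra of a supergravity theory has the three properties below. We then show that these properties characterize $\e_B$.

\begin{dfn}
A jet algebra $\g$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $H(\g)\cong\e$ as a graded $\SL(5)$-module. As a module for the translations $L$, the degree-zero part $H^0$ is $D^1\oplus D^3$ for $d=11$, and $D^0\oplus\dots\oplus D^3\oplus\PV^5$ for $d=10$. Here $\PV^5$ is graded so that $\dv\colon\PV^5\to D^4$ is homogeneous, and its constants are dual to $b_2$.
\item[(A2)] The brackets $\n_1\otimes\n_1\to L$ and $\fsl(L)\otimes L\to L$ on $H^0$ are nonzero.
\item[(A3)] At $\tau=0$, the cohomology of $(\g_B,\ell_1)$ occupies at most ten consecutive values of $\kappa$.
\end{itemize}
\end{dfn}

Consider a minimal admissible jet algebra. The generators dual to $H(\g)$ have positive integer degrees. So if $y$ is dual to $H^0$, then $\dd y$ has three parts. The quadratic part is a Lie bracket on $H^0$. The part containing $dz$ is the action of $L$, which is by derivations. The remainder is $\sum\rho\,T_\rho(y)$, where $\rho$ runs over monomials of degree one in the other generators of $B$, and $T_\rho$ is linear. The equation $\dd^2=0$ shows that each $T_\rho$ commutes with $L$.

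We will identify the bracket, show that $T_\rho=0$, and then identify the central extensions one at a time. The following facts are used in both dimensions.

\begin{lem}\label{lem:tools}\leavevmode
\begin{itemize}
\item[(a)] A homogeneous $L$-linear map into $\m^k$, $D^0$ or $\PV^5$ is determined by its component in the piece of lowest weight, which is an exterior power of $L$. The module $\Lambda^a\otimes\Lambda^b$ is multiplicity-free, with highest weights of the form $\varpi_i+\varpi_j$, $i\le\min(a,b)$.
\item[(b)] If $\n'$ is an irreducible summand of $\n$, then every homogeneous equivariant map $\n'\otimes\m^k\to\m$ that commutes with translations is a multiple of the bracket.
\item[(c)] A homogeneous Lie bracket on $\m$ that agrees with the standard one on $\n\otimes\m$ is the standard one.
\item[(d)] Let $\h$ be $\m$, $\s$, or an extension by some of the cocycles above. Then the invariant cohomology of $\h_B$ is $B^{\SL(5)}\otimes H(C(\h))$.
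\item[(e)] In a minimal admissible jet algebra, let $b$ be a generator dual to an invariant line, and suppose that $b$ occurs in no term of $\dd$ that is linear over $B$. Then $\dd b$ is not of the form $\dd f$ with $f$ an invariant cochain independent of $b$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Repeated differentiation takes any nonzero homogeneous element to a nonzero element of lowest weight. The second statement is Pieri's rule.

(b) By (a), the map is determined by an equivariant map from one irreducible $D^k_m$ to a product of two exterior powers. Such a map is unique up to scale.

(c) No nonzero element of weight $\ge0$ commutes with $\n$: elements with nonconstant coefficients are detected by $L$, and $D^3_0$, $D^4_0$ (for $d=10$) are detected by $D^0_1$. Let $\Delta$ be the difference of the two brackets, and let $x,y$ have weights $\ge0$. By the Jacobi identity and induction on $w(x)+w(y)$, the element $\Delta(x,y)$ commutes with $\n$. So it vanishes.

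(d) The change of variable $c\mapsto c-dz$ identifies the complex with $B\otimes C(\h)$. Contraction with an element of $\fsl(L)$ is a homotopy for its action, so $\SL(5)$ acts trivially on $H(C(\h))$.

(e) Otherwise drop the constant term of $f$ and replace $b$ by $b-f$, so that $\dd b=0$. At $\tau=0$ the linear complex then has $\wedge(V^*)$, with zero differential, as a direct summand. This occupies $d+1\ge11$ values of $\kappa$, contradicting (A3).
\end{proof}

\section{The linearized twist}

The cohomology described by (A1) is the one that results from the complexes of \cite{SW}. We derive it here from Definition~\ref{def:sugra} alone, so that the result applies directly to the component formulations. In this section $\tau=0$.

\begin{thm}\label{thm:adm}
The jet algebra $\g$ of every supergravity theory is admissible.
\end{thm}

\begin{lem}\label{lem:killing}
The subspaces $\fsl(L)$, $\n_1$ and $L$ of $\p$ define nonzero classes in $H(\g)$, with $[\n_1,\n_1]$ and $[\fsl(L),L]$ containing $L$. Translations kill the classes in $L$.
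\end{lem}

\begin{proof}
Transfer the twisted structure to the cohomology of $\ell^{(0)}_1$. On $\p$, the transferred differential is $[Q,-]$ plus terms of negative ghost degree. The transferred binary bracket is that of $\p$ plus terms of negative ghost degree. For the arguments in question these corrections have $\kappa\ge1$, so they are Lorentz scalars by (S3).

The three subspaces commute with $Q$ and contain no invariants. They therefore consist of cocycles, and their brackets are as stated. The classes with $\kappa=1$ are $S$ and scalars, and $[Q,S]=\bar V$, so $L$ survives. Hence so do $\fsl(L)$ and $\n_1$. Finally, translations in $L$ send the classes in $L$ to $\kappa=4$, where all classes are invariant, and $L\otimes L$ has no invariants.
\end{proof}

Let $\cE=(\Sym V\otimes E,\ell_1^Q)$ be the twisted symbol complex. Let $\Pi=L^*\setminus0$ be the zero locus of $\bar V$ in $U$. It has codimension $d-6$ in the null cone. Let $\cK$ be the kernel of the contraction $L\otimes\cO_\Pi\to\cO_\Pi$ with the momentum $p$. Put
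\[
\cS=\cK\oplus\wedge^3\cK\quad(d=11),\qquad \cS=\bigoplus_{k=0}^4\wedge^k\cK\quad(d=10).
\]
This is the symbol of $\m$ or $\s$. It inherits their gradings and the action of $\n_1$.

\begin{lem}\label{lem:sheaf}
The cohomology sheaf of $\cE$ on $U$ is equivariantly isomorphic to $\cS$, up to an overall shift of the gradings.
\end{lem}

\begin{proof}
By (S2) and the filtration by ghost degree, this sheaf is the cohomology $\cH_Q$ of $Q$ on $\cH$. At a null momentum $p$, the form $p([\epsilon,\epsilon'])$ on $S$ has rank $16$. So $\cH$ is a bundle of irreducible Clifford modules. The radical acts by odd operators that anticommute with all Clifford generators, hence by zero.

Away from $\Pi$, some $[Q,\epsilon]$ is invertible, so $\cH_Q=0$. Along $\Pi$, the supercharge $Q$ lies in the radical. Near a point of $\Pi$, choose $\epsilon_1,\dots,\epsilon_{d-6}\in S'$ such that the functions $f_a=[Q,\epsilon_a]$ generate the ideal $I$ of $\Pi$ in the cone. The $df_a$ are independent and $Q$ vanishes modulo the radical at the point. So the $\epsilon_a$ are independent modulo the radical. They are also isotropic.

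Choose dual isotropic sections $\epsilon^a$. Locally $\cH=\wedge[\epsilon^a]\otimes\cH'$, where $\cH'$ has rank $2^{14-d}$. The part of $Q$ that raises exterior degree is the Koszul differential $\sum f_a\epsilon^a$. Since $Q\cH\subset I\cH$, taking the top exterior component modulo $I$ is a cochain map $\cH\to\cH'/I\cH'$. Its kernel is acyclic for the Koszul differential. It is therefore acyclic for $Q$, by induction on the highest exterior degree of a cocycle. Thus $\cH_Q$ is a vector bundle on $\Pi$, of rank $8$ for $d=11$ and $16$ for $d=10$.

The supercharges $\n_1$ act on $\cH_Q$. Along $\Pi$ their quadratic form has rank $6$ or $8$ respectively. So $\cH_Q$ and $\cS$ are both bundles of irreducible Clifford modules, and the homomorphisms between them form an equivariant line bundle. Now $\Pi$ is an $\SL(5)$-orbit whose stabilizer has no nontrivial characters. The line bundle therefore has a nowhere vanishing invariant section. This section is unique up to scale, and hence homogeneous.
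\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
The only nonzero cohomology groups of $\cO_U$ are $H^0=\Sym V$ and $H^{d-1}\cong\C[x]$. In the latter, $(p_1\cdots p_d)^{-1}$ corresponds to $1$, and $p_\mu$ acts as $\partial_\mu$. Tensoring the \v Cech complex with $\cE$ gives a long exact sequence
\[
\cdots\to H(\cE)\to\mathbb H(U,\cE)\to H(\g)\to H(\cE)\to\cdots .
\]
Normalize the gradings so that the map to $H(\g)$ preserves them. Each $p_\mu$ has $\kappa=2$, so this raises $\kappa$ by $2d-(d-1)=d+1$ on the first two terms. By (S1), $H(\cE)$ then lies in $\kappa\ge\kappa_0+d-8\ge\kappa_0+2$, while $H(\g)$ lies in $\kappa\le\kappa_0$. Hence $H(\g)$ is the quotient of $\mathbb H(U,\cE)$ by its part with $\kappa>\kappa_0$.

The sheaf $\cS$ lies in a single degree. So $\mathbb H(U,\cE)=H^\bullet(\Pi,\cS)$ up to a shift, by Lemma~\ref{lem:sheaf}. We compute this from the resolutions
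\[
0\to\Lambda^5\otimes\cO_\Pi\to\dots\to\Lambda^{k+1}\otimes\cO_\Pi\to\wedge^k\cK\to0 .
\]
On $H^4$ they give the divergence complexes $\PV^5\to\dots\to\PV^{k+1}$, and on $H^0$ truncated Koszul complexes. The cohomology of $\wedge^k\cK$ is therefore as follows.
\begin{itemize}
\item $H^4$ is $D^k$ for $k\le3$, and $\PV^5$ for $k=4$.
\item For $1\le k\le3$ there is an invariant line in $H^k$, coming from the constants in $\PV^5$.
\item $H^0$ is a torsion-free $\Sym L$-module.
\end{itemize}
The only copy of $L$ here that is killed by translations is $D^1_0$. By Lemma~\ref{lem:killing} it has degree zero and weight $-2$, is even, and has $r=0$. This fixes the shift: $H^4$ carries the gradings of \S\ref{sec:target}.

Let $w_k\le1$ be the weight of $D^k_0$. The line in $H^k$ has degree $k-4$ and weight $w_k-2(5-k)$. For $k=1$ this gives $\kappa=7$. The other lines are those dual to $b$, or to $b_3$ and $b_4$, and have $\kappa\le\kappa_0$. The group $H^0$ has degree $-4$ and weights at most $-11$, so it has $\kappa\ge7$. All of $H^4$ has $\kappa\le3$. Truncating at $\kappa_0$ gives (A1).

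Lemma~\ref{lem:killing} gives (A2). By the polynomial Poincar\'e lemma, the inclusion of the constant sections $E\to\g_B$ is a quasi-isomorphism. So (S1) gives (A3).
\end{proof}

\section{Eleven-dimensional supersymmetry}\label{sec:11}

\subsection{Details on the gradings}
The generators $dz$, $d\bar z$ and $dt$ have (degree, weight) equal to $(1,2)$, $(\frac13,\frac43)$ and $(\frac23,\frac53)$. The invariants of $B$ are generated by $dt$, $J=\sum dz_i\,d\bar z_i$, $dz^5$ and $d\bar z^5$. The invariant monomials of integer degree, with their bidegrees, are
\begin{equation}\label{eq:inv11}
1,\qquad J\,dt\ (2,5),\qquad J^3\ (4,10),\qquad dz^5\ (5,10),\qquad J^4dt\ (6,15).
\end{equation}
The generators $c$ and $\lambda$ have weights $2$ and $1$. All other generators of $C(\m)$ have weight at most zero, and no one-cochain is invariant.

\subsection{The interacting twist}

\begin{thm}\label{thm:11}
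For $d=11$, every admissible jet algebra is equivalent to $\e_B$.
\end{thm}

By Lemma~\ref{lem:spencer}(c) we may assume that the jet algebra is minimal.

\begin{lem}\label{lem:11B}
After rescaling $D^1$ and $D^3$, the differential on the generators dual to $H^0$ is that of $\m_B$.
\end{lem}

\begin{proof}
Write $[\,,]'$ for the bracket on $H^0$. Translations kill $\n$, so Lemma~\ref{lem:tools}(b) gives $[x,y]'=a_{jk}[x,y]$ for $x\in\n\cap D^j$ and $y\in D^k$. By (A2), $a_{11}$ and $a_{33}$ are nonzero. The Jacobi identity for two elements of $\n_1$ and one of $D^k$ gives $a_{33}a_{1k}=a_{33}a_{31}$. Thus $a_{11}=a_{13}=a_{31}$, and rescaling makes all four constants equal to $1$. By Lemma~\ref{lem:tools}(c), the bracket is that of $\m$.

The monomials $\rho$ are $d\bar z\,dt$ and $d\bar z^3$. They span exterior powers of $L$, and the operators $T_\rho$ lower the weight by $3$ and $4$. Their components in $D^1_0$ and $D^3_0$ come from $D^1_2$ or $D^3_2$, or else map $D^3_1$ to $D^1_0$. The highest weights $\varpi_1+2\varpi_4$ and $\varpi_3+2\varpi_4$ occur in no product of two exterior powers. The highest weight $\varpi_3+\varpi_4$ occurs in no $\Lambda^1\otimes\Lambda^b$. So $T_\rho=0$ by Lemma~\ref{lem:tools}(a).
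\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:11}]
The element $\dd b$ is invariant, of bidegree $(3,5)$. It does not involve $b$, since there is no invariant of bidegree $(1,0)$. So it is a cocycle of $\m_B$.

Apply Lemma~\ref{lem:tools}(d) and \eqref{eq:inv11}. The monomial $J\,dt$ would have to multiply an invariant one-cochain, so it does not contribute. A three-cochain of $\m$ of weight $5$ has the form $\lambda cc$, and the only invariant one is $\Gamma$. Hence $\dd b=a\Gamma+\dd f$, with $c-dz$ substituted for $c$ in $\Gamma$. By Lemma~\ref{lem:tools}(e), $a\ne0$. Drop the constant term of $f$, and replace $b$ by $(b-f)/a$.
\end{proof}

\subsection{The symplectic form}\label{sec:bv}
Let $\delta$ be the $B$-linear de Rham differential on the Chevalley--Eilenberg algebra of $\g_B$. It preserves degree and weight, and is odd. The $\delta$-closed two-forms are a complex under $\dd$. Filtering by polynomial degree shows that equivalences induce isomorphisms on its cohomology.

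Suppose that $\g$ comes from a field theory. The closed two-forms on $\g$ of each polynomial degree are then a free module for the translations $\Sym V$. So the cohomology just defined is that of translation-invariant local closed two-forms, modulo total derivatives. A BV pairing thus defines a class in it. This class is nonzero. Otherwise the pairing, which is an isomorphism of linear complexes, would be null-homotopic, and $H(\g)$ would vanish.

In supergravity the form pairs a field, of $(g,s)=(1,0)$, with its equation, of $(g,s)=(2,4)$. Including the volume form, the class has $(g,s,q)=(10,18,0)$. Its degree and weight are therefore $(7,15)$.

\begin{prop}\label{prop:bv}
The invariant cohomology of closed two-forms on $\e_B$ in bidegree $(7,15)$ has dimension at most one.
\end{prop}

\begin{proof}
The proof of Lemma~\ref{lem:tools}(d) applies to closed two-forms. By \eqref{eq:inv11}, we must consider invariant forms on $\e$ of bidegrees $(7,15)$, $(5,10)$, $(3,5)$, $(2,5)$ and $(1,0)$. The last two contain no two-forms.

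Write a closed two-form as $\delta\eta$. It is a cocycle exactly when $\delta\dd\eta=0$. The quantity $2\deg-w$ equals $-1$ on $b$, $0$ on $c$ and $1$ on $\lambda$, and is at least $2$ on the other generators. Since $b$ is odd, a one-form has at most two factors from $\{b,\delta b\}$. Put $\Gamma'=\delta\lambda_{ij}c^ic^j$. Modulo $\delta$-exact forms, the invariant one-forms are therefore spanned by
\[
(7,15):\ \delta b\,c^5,\ \ b\,\delta b\,\Gamma;\qquad
(5,10):\ \delta b\,\Gamma,\ \ b\,\Gamma';\qquad
(3,5):\ \Gamma' .
\]

The only term of $\dd\Gamma'$ that contains $A$ or $\delta A$ is $\pm(\delta A\cdot\lambda)_{ij}c^ic^j$, and this is not $\delta$-closed. So neither $\Gamma'$ nor $b\Gamma'$ occurs in a cocycle. The form $\delta(\delta b\,\Gamma)$ is a multiple of $\dd(\delta b\,\delta b)$, so it is exact. Finally,
\[
\delta\dd(b\,\delta b\,\Gamma)=3\,\delta b\,\Gamma\,\delta\Gamma=\tfrac32\,\delta b\,\delta(\Gamma^2)\ne0 .
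\]
So at most one line in bidegree $(7,15)$ consists of cocycles.
\end{proof}

\section{Ten-dimensional $(2,0)$ supersymmetry}\label{sec:10}

\subsection{Details on the gradings}
Define the \emph{type} $(K,m)$ of a cochain of degree $j$ by $K=j-r$ and $2m=3j-w-K$. Types are additive, and $\dd$ raises them by $(1,1)$. A generator dual to $D^k_m$ has type $(k,m)$, and each $b_j$ has type $(4,-1)$. The generators $dz$, $d\bar z$ and $\tau$ have degrees $1$, $\frac12$, $\frac12$ and types $(1,0)$, $(1,-\frac12)$, $(2,-\frac12)$.

The invariants of $B$ are generated by $\tau$, $J$, $dz^5$ and $d\bar z^5$. The nonconstant invariant monomials with $K\le5$ and integer degree at most $4$ are
\begin{equation}\label{eq:inv10}
\tau^2,\qquad\tau J,\qquad J^2 .
\end{equation}
All three have type $(4,-1)$.

\subsection{The interacting twist}

\begin{thm}\label{thm:10}
For $d=10$, every admissible jet algebra is equivalent to $\e_B$.
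\end{thm}

In particular the twist does not depend on $\tau$. We again assume minimality. Let $Z\subset H^0$ be the span of the two invariant lines, which are dual to $\varphi$ and $b_2$.

\begin{lem}\label{lem:10B}
The subspace $Z$ is central, and all $T_\rho$ vanish. After rescaling the summands $\m^k$, the Lie superalgebra $H^0/Z$ is $\m$.
\end{lem}

\begin{proof}
For homogeneous $x\in Z$, the map $\mathrm{ad}_x$ is $L$-linear, equivariant, and of odd weight. The lowest pieces of the summands of $H^0$ are $D^1_0$, $D^2_0$, $D^3_0$ and the two lines in $Z$. Each of the first three occurs only once in $H^0$, and the weights of the two lines differ by $2$. So $\mathrm{ad}_x=0$ by Lemma~\ref{lem:tools}(a).

The monomials $\rho$ are $\tau^{K-2}d\bar z^{4-K}$, for $K=2,3,4$. The operator $T_\rho$ takes type $(k,m+2)$ to type $(k+K-1,m)$. Its component in $D^a_0$, for $1\le a\le3$, comes from some $D^k_2$. The highest weight $\varpi_k+2\varpi_4$ occurs in no $\Lambda^a\otimes\Lambda^b$ with $a\le3$. Its component in the constants of $\PV^5$ comes from $D^k_1$ with $1\le k\le3$, which is not an exterior power. So $T_\rho=0$.

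Now identify $H^0/Z$ with $\m$ as a graded $L$-module. By Lemma~\ref{lem:tools}(b), the adjoint actions of $D^0_1$, $D^2_0$ and $L$ on $\m^k$ are the standard ones multiplied by constants $\alpha_k$, $\beta_k$ and $t_k$. Skew-symmetry gives $\alpha_2=\beta_0$, and (A2) gives $\alpha_2t_1\ne0$.

For $x\in D^0_1$ and $x'\in D^2_0$, let $X_k=\mathrm{ad}_x\mathrm{ad}_{x'}$ and $Y_k=\mathrm{ad}_{x'}\mathrm{ad}_x$ on $\m^k$, formed with the standard bracket. The Jacobi identity reads
\[
\alpha_2t_k(X_k+Y_k)=\alpha_{k+1}\beta_kX_k+\alpha_k\beta_{k-1}Y_k .
\]
We have $Y_0=X_4=0$, and $X_k+Y_k$ is the translation $[x,x']$.

For $1\le k\le3$, the operators $X_k$ and $Y_k$ are linearly independent as functions of $x$ and $x'$. Indeed, for $x=z_1$ and $x'=\partial_2\wedge\partial_3$ their sum is zero. But $X_k$ is then nonzero on $z_2\partial_1$, on $z_2\partial_1\wedge\partial_4$, and on $z_2\partial_1\wedge\partial_4\wedge\partial_5$. Therefore
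\[
\alpha_2t_k=\alpha_{k+1}\beta_k\quad(k\le3),\qquad \alpha_2t_k=\alpha_k\beta_{k-1}\quad(k\ge1).
\]
So all the $t_k$ are equal, and all the constants are nonzero.

Rescale $\m^1$ to make $t_k=1$. The case $k=0$ then gives $\alpha_1=1$. Rescale $\m^2$, $\m^3$ and $\m^4$ in turn to make every $\alpha_k=1$. Then every $\beta_k=1$, and Lemma~\ref{lem:tools}(c) applies.
\end{proof}

\begin{lem}\label{lem:10C}
Let $2\le j\le4$, and let $\h$ be $\s$ extended by the $b_i$ with $i<j$. Every invariant cocycle of $\h_B$ of degree $j$ and type $(5,0)$ is cohomologous to a multiple of $\Gamma_j$.
\end{lem}

\begin{proof}
The invariant cochains of $\h$ of type $(1,1)$ are the $\varphi^a\,c\cdot v$, and these are multiples of $\dd(\varphi^{a+1})$. So the monomials \eqref{eq:inv10} contribute nothing in Lemma~\ref{lem:tools}(d), and we may work in $C(\h)$. A term containing some $b_i$ is a multiple of $b_i\varphi^a\,c\cdot v$. We remove it by subtracting a multiple of $\dd(b_i\varphi^{a+1})$.

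What remains is a cocycle $f\in C(\s)$ with $m=0$, that is, a polynomial in $\theta$. The terms of $\dd f=0$ that contain $v$ say that $f$ is annihilated by the variation $\theta\mapsto\iota_v\theta$.

Polarize $f$. It becomes an invariant element of degree five in the exterior algebra on $j$ copies of $L^*$, symmetric in the copies. Let $\mathrm{vol}_a$ be the top form of the $a$th copy, and let $u_a$ be the $a$th copy of a covector $u$. Since $\theta$ has no five-vector part, the condition says that $(\sum_au_a)f$ vanishes modulo the $\mathrm{vol}_a$. By invariance and symmetry, there is then a constant $C$ with
\[
\Big(\sum_au_a\Big)f=C\sum_{a\ne a'}u_{a'}\mathrm{vol}_a=\Big(\sum_au_a\Big)\,C\sum_a\mathrm{vol}_a .
\]
So $f-C\sum_a\mathrm{vol}_a$ is annihilated by the diagonal copy of $L^*$. Having degree five, it is a multiple of the top form of that copy. Setting the five-vector part of $\theta$ to zero again shows that $f$ is a multiple of $\Gamma_j$.
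\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:10}]
None of $\varphi,b_2,b_3,b_4$ occurs in a term of $\dd$ that is linear over $B$. For the differentials of generators of degree one, this follows from minimality and Lemma~\ref{lem:10B}. In $\dd b_j$, the coefficient would be an element of $B$ of degree at most three and type $(1,1)$ or $(5,0)$, and there is none. So Lemma~\ref{lem:tools}(e) applies to all four generators.

By Lemma~\ref{lem:10B}, $\dd\varphi$ is an invariant cocycle of $\m_B$ of degree two and type $(1,1)$. By Lemma~\ref{lem:tools}(d), it is cohomologous to a multiple of $c\cdot v$, which is the cocycle defining $\s$. The multiple is nonzero, so we may normalize $\varphi$ as in the proof of Theorem~\ref{thm:11}.

Now take $j=2,3,4$ in turn. The element $\dd b_j$ does not involve $b_i$ for $i\ge j$, because there is no invariant of type $(1,1)$ and degree at most one. Lemma~\ref{lem:10C} gives $\dd b_j=a_j\Gamma_j+\dd f_j$, and Lemma~\ref{lem:tools}(e) gives $a_j\ne0$. Drop the constant term of $f_j$, and replace $b_j$ by $(b_j-f_j)/a_j$.
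\end{proof}

\section{Applications: twists of supergravity theories}

\subsection{Component and superfield formulations}\label{sec:form}
Consider the BV complex of the theory of Cremmer, Julia and Scherk \cite{CJS}, or the BRST complex of the type IIB field equations \cite{Sch,HW}. For the general construction of these complexes, with or without an action, see \cite{HT,KLS}. We use the vielbein formulation. As usual, the ghosts for diffeomorphisms and local Lorentz transformations enter the differential only through their action on the fields and ghosts.

Expand around flat space, and let $\ell^{(k)}_n$ be $\ell_{n+k}$ with $k$ constant supersymmetry ghosts inserted. A holomorphic supercharge is a Maurer--Cartan element. Indeed, it is a Killing spinor, and for $k\ge2$ the term $\ell_k(Q',\dots,Q')$ has $q\le-5$, whereas constant ghosts have $|q|\le3$. The resulting twist is that of Costello and Li.

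The values of $(g,s)$ on $E$ are as follows.
\begin{itemize}
\item The ghosts of a $p$-form have $(1-i,-2i)$, for $1\le i\le p$. The ghosts for diffeomorphisms, supersymmetry and Lorentz transformations have $(0,-2)$, $(0,-1)$ and $(0,0)$.
\item Bosons have $(1,0)$ and fermions have $(1,1)$.
\item The second-order, fermionic and self-duality equations have $(2,4)$, $(2,3)$ and $(2,2)$.
\item The Lorentz Noether identity has $(3,4)$, and each differential Noether identity adds $(1,2)$. These end at $(5,10)$ for $d=11$ and at $(4,8)$ for $d=10$. The self-duality equation has none.
\end{itemize}
This gives (S1). Condition (S2) is the light-cone description of the $128+128$ physical states.

For (S3), the polynomial cohomology in ghost degree zero consists of the Killing vectors and Killing spinors, and their gauge algebra is $\p$. In negative ghost degree it consists of the constant scalar ghosts, by the Poincar\'e lemma. In positive ghost degree, the only sections with $\kappa\ge1$ are constant bosonic fields. These are pure gauge unless they are scalars.

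The pure spinor model of \cite{HS} also satisfies Definition~\ref{def:sugra}, after homotopy transfer to component fields. Its linearization is the BV complex above \cite{CNT,EHSW}, and its manifest supersymmetry supplies the $\ell_n^{(k)}$. Translations act nontrivially on rotation ghosts, so the induced action of $S$ on $\p$ is the adjoint one, after normalization. Invariance under this action forces the bracket on $\p$ to be a multiple of the standard one. The multiple is nonzero, because the model recovers Cederwall's vertex \cite{HS}, which contains the diffeomorphism algebra \cite[\S4.3]{Ced1}. We rescale it to $1$.

\subsection{Eleven-dimensional supergravity}
The fields of the theory of \cite{RSW} are a function $\beta$, a $(1,0)$-form $\gamma$, a $(1,0)$-vector field $\mu$ and a function $\nu$. All take values in $\Omega^{0,\bullet}(X)\otimes\Omega^\bullet(\R)$. We use the second of the two equivalent actions given there, in which vector fields act strictly:
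\begin{multline}\label{eq:rsw}
\int^\Omega\Big(\beta(\bar\partial+d)\nu+\gamma(\bar\partial+d)\mu+\beta\dv\mu+\tfrac12[\mu,\mu]\vee\gamma+[\mu,\nu]\beta\\
+\tfrac16\,e^\nu\gamma\wedge\partial(e^\nu\gamma)\wedge\partial(e^\nu\gamma)\Big).
\end{multline}

\begin{proof}[Proof of Theorem~\ref{main11} on flat space]
Give $\beta,\gamma,\mu,\nu$ the degrees $-1,0,0,1$. Give them their weights as tensors, with $w(z)=2$, lowered by $5$ for $\beta$ and $\gamma$. Grade $d\bar z$ and $dt$ as in \S\ref{sec:11}. The brackets of \eqref{eq:rsw} are then homogeneous, and its BV form has bidegree $(7,15)$.

The holomorphic polynomial sections form a quasi-isomorphic subalgebra $\g_{\mathrm{hol}}$ of the jet algebra. Its complex is the sum of $\partial\colon\Omega^0\to\Omega^1$ and $\dv\colon\PV^1\to\PV^0$, which gives (A1). The cubic terms give (A2). Constant fields have $-5\le\kappa\le4$, which gives (A3).

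By Theorems~\ref{thm:adm} and~\ref{thm:11}, the jet algebras of this theory and of any eleven-dimensional supergravity theory are both equivalent to $\e_B$. Lemma~\ref{lem:spencer} gives the quasi-isomorphisms of sheaves. The two BV classes are nonzero, so they are proportional by Proposition~\ref{prop:bv}.
\end{proof}

\subsection{Type IIB supergravity}
Minimal BCOV theory \cite{CL} has fields $\bigoplus_{i+k\le4}u^i\PV^{k,\bullet}(X)$ and differential $\bar\partial+u\dv$. For $n\ge2$ its brackets are, up to sign,
\[
\ell_n(u^{i_1}a_1,\dots,u^{i_n}a_n)=\binom{n-2}{i_1,\dots,i_n}\dv(a_1\cdots a_n)
\]
when $\sum i_l=n-2$, and zero otherwise.

Let $\s_X$ be the sheaf of holomorphic divergence-free polyvector fields of degree at most four. It is a subalgebra on which $\ell_2$ is the Schouten bracket and the higher brackets vanish. Its inclusion is a quasi-isomorphism, by the Dolbeault and Poincar\'e lemmas.

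\begin{proof}[Proof of Theorem~\ref{main10} on flat space]
By Theorems~\ref{thm:adm} and~\ref{thm:10} and Lemma~\ref{lem:spencer}, the twist is quasi-isomorphic to $\Sp(\e)$ for every $\tau$. Taylor expansion $\s_{\C^5}\to\Sp(\s)$ is a quasi-isomorphism. To see this, resolve $D^k$ by $\PV^k\to\dots\to\PV^0$, and note that the Spencer complex of $\PV^i$ reduces to its Dolbeault complex. So $\Sp(\s)$ is a model of minimal BCOV theory. The kernel of $\Sp(\e)\to\Sp(\s)$ is central, and consists of three shifted copies of the de Rham complex.
\end{proof}

After substituting $c-dz$ for $c$, the linear term of $\Gamma_j$ is the value of a $(6-j)$-vector field, regarded as a closed $(j-1)$-form. So $b_j$ introduces a potential for that form, as in the free theory of \cite{SW}.

\subsection{Calabi--Yau backgrounds}\label{sec:cy}
We now prove both theorems on $M=X\times\R$ or $M=X$, using the component formulations. Holomorphic supercharges are parallel spinors on $M$, and so define twisted backgrounds \cite{CL}. In this subsection $\g$ is the flat jet algebra with $dx=0$.

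\subsubsection{Based morphisms}
Call an $L_\infty$ algebra with an $\SL(5)$-action \emph{based} if it contains $\fsl(L)$ in such a way that $\ell_2(x,-)$ is the given action of $x\in\fsl(L)$, and all other brackets with $x$ vanish. Call a morphism based if it is equivariant and commutes with contraction by $\fsl(L)$. The algebra $\e$ is based. So is $\g$, where $x$ is a linear vector field together with a constant Lorentz ghost.

There is a based quasi-isomorphism $F\colon\g\to\e$ over $\C[\tau]$. To construct it, choose an equivariant contraction $(i,p,h)$ with $h^2=hi=ph=0$ and with $\fsl(L)$ in the image of $i$. The perturbation lemma, applied with the symmetrized homotopy, gives $L_\infty$ morphisms in both directions \cite{Ber}. Contraction with $x$ commutes with the unperturbed data. Its commutator with the perturbation is the action of $x$, which commutes with everything. So its commutator with either morphism is a sum of terms containing $h^2$, $hi$ or $ph$, and vanishes.

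The further changes of variable in \S\S\ref{sec:11}--\ref{sec:10} are based as well. The rescalings fix $\fsl(L)$, since it already acts in the standard way. When $dx=0$, the cochain $f$ of \S\ref{sec:11} vanishes, and the $f_j$ have type $(4,-1)$, so they do not involve $A$.

Let $\h$ be based, and complete it with respect to $\kappa$. Forms on $M$ with values in the bundle associated to the $\mathrm{SU}(5)$ frame bundle form a curved $L_\infty$ algebra. Its differential includes the Levi-Civita connection, and its curvature is the Riemann tensor. A Maurer--Cartan element $\omega$ whose zero-form part has $\kappa\le0$ twists this to a sheaf of $L_\infty$ algebras $\Sp(\h,\omega)$.

A based quasi-isomorphism $F\colon\h\to\h'$ induces a quasi-isomorphism $\Sp(\h,\omega)\to\Sp(\h',F_*\omega)$. Indeed, all sums converge, because each insertion of $\omega$ raises the form degree or lowers $\kappa$. Filtering by form degree and then by $\kappa$ reduces the claim to $F$ itself.

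\subsubsection{The background}
At each frame, expand all fields in normal coordinates and the radially parallel frame. The background becomes the flat twisted background plus an element $\omega_0$ with $\kappa\le-3$. The variation of this expansion with the base point is a one-form $\omega_1$. It takes values in formal diffeomorphisms and Lorentz transformations, and its leading term is $-e$, where $e=(e^z,e^{\bar z},dt)$ is the coframe.

The ghosts for these transformations enter the differential only through their action. So the Maurer--Cartan equation for $\omega=\omega_0+\omega_1$ says three things: the background solves the field equations, its jets are horizontal, and the connection on jets is flat. All three hold. For the same reason, $\Sp(\g,\omega)$ is the de Rham complex of the jets of perturbations of this background. As in Lemma~\ref{lem:spencer}(a), the twisted theory is quasi-isomorphic to $\Sp(\g,\omega)$, and hence to $\Sp(\e,F_*\omega)$.

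It remains to identify $F_*\omega$. Let $k_{ab}\in\Sym^aL^*\otimes\Sym^bL$, for $a,b\ge2$, be the Taylor coefficients of the K\"ahler potential in Bochner's normal coordinates. The components of $\omega$ are universal polynomials in $e$ and the $k_{ab}$. They are homogeneous if $e$ is graded like $dx$ and $k_{ab}$ has $(g,s,q)=(0,\,4-2a-2b,\,a-b)$. The components of $F_*\omega$ in $H^0$ are therefore equivariant polynomials of degree one in $e$, $\tau$ and the $k_{ab}$.

For $d=11$, the tensor $k_{ab}$ has degree $\frac23(b-1)$. The monomials of degree one are $e^z$, $k_{a2}e^{\bar z}$, $e^{\bar z}dt$ and $(e^{\bar z})^3$. The last two have weight greater than $2$ and cannot occur. The monomial $k_{a2}e^{\bar z}$ contributes to $D^1_a$.

For $d=10$, the tensor $k_{ab}$ has degree $\frac12(b-1)$ and type $(0,\,a+\frac12(3b-5))$. Again $e^z$ and $k_{a2}e^{\bar z}$ contribute to $D^1_0$ and $D^1_a$. Monomials in $e^{\bar z}$ and $\tau$ have $m=-1$, so they contribute only to the line dual to $b_2$. The remaining monomials are $k_{a3}$, $k_{a2}k_{a'2}$ and $\tau k_{a2}$.

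As a $\mathrm{GL}(L)$-module, a product of $j$ tensors $k$ contains only highest weights with at most $j$ positive entries. The first two monomials would have to contain some $\Sym^mL^*\otimes\det L$, which has four positive entries. The third would have to contain $D^2_a$, which has two. So none of them occurs.

In both dimensions, therefore,
\[
F_*\omega=\omega_X+(\text{terms dual to $b$ or the $b_j$}),\qquad
\omega_X=-e^z\partial_z+\big(\text{a one-form valued in }D^1_{\ge2}\big).
\]
The central terms do not affect the twisted brackets. So the twist is quasi-isomorphic to $\Sp(\e,\omega_X)$.

\subsubsection{Comparison}
Together with the Levi-Civita connection, $\omega_X$ is a flat connection on $X$, with values in formal divergence-free vector fields and with soldering form $e^z$. Such a connection identifies the associated bundles with bundles of holomorphic jets \cite{GK,Kap}. Explicitly, evaluation at the origin identifies horizontal formal functions with holomorphic functions on $X$. The formal volume form is horizontal, and corresponds to the Calabi--Yau form.

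For $d=10$, it follows as on flat space that $\Sp(\s,\omega_X)$ resolves $\s_X$. The kernel of $\Sp(\e,\omega_X)\to\Sp(\s,\omega_X)$ is again three de Rham complexes. This proves Theorem~\ref{main10}.

For $d=11$, a divergence-free vector field $\mu\in\g_{\mathrm{hol}}$ acts through $\ell_2$ by the Lie derivative, and enters no other bracket of \eqref{eq:rsw}. So $\g_{\mathrm{hol}}$ is based, and $\Sp(\g_{\mathrm{hol}},\omega_X)$ is the de Rham complex of holomorphic jets of the fields. The fields that are holomorphic along $X$, with values in $\Omega^\bullet(\R)$, map quasi-isomorphically both to this complex and to the theory \eqref{eq:rsw}.

As above, there is a based quasi-isomorphism $\g_{\mathrm{hol}}\to\e$. Its linear part is the identity on $D^1$. Its higher components have negative degree, so on $\omega_X$ they take only central values. It therefore induces a quasi-isomorphism $\Sp(\g_{\mathrm{hol}},\omega_X)\to\Sp(\e,\omega_X)$. This proves Theorem~\ref{main11}. \qed

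\subsection{Type IIA and type I supergravity}
Type IIA supergravity consists of the eleven-dimensional fields that are invariant under a translation. Let $\sigma$ be the reflection $t\mapsto-t$, combined with a change of sign of the three-form. The $\sigma$-fixed part of the reduction along $\R$ is ten-dimensional $\mathcal N=1$ supergravity without vector multiplets \cite{Cha}, which we call type I.

\begin{cor}\label{cor:IIA}
The holomorphic twist of type IIA supergravity on $X$ is quasi-isomorphic to the reduction of \eqref{eq:rsw} along $\R$. The holomorphic twist of type I supergravity on $X$ is quasi-isomorphic to the $\sigma$-fixed part of this reduction.
\end{cor}

\begin{proof}
All the maps above commute with translation in $t$. They remain quasi-isomorphisms on translation-invariant sections, since the Poincar\'e homotopies and the filtrations that we used are translation-invariant.

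On components and coordinates, $\sigma$ acts as $(-1)^{3w}$. It fixes $Q$, $z$, $\bar z$ and the $k_{ab}$. Since all the maps are homogeneous, they commute with $\sigma$. Taking $\sigma$-invariants is exact.
\end{proof}

The $\sigma$-fixed fields are the components of $\mu$ and $\nu$ without $dt$, and the components of $\beta$ and $\gamma$ with $dt$. The last term of \eqref{eq:rsw} vanishes on them. What remains is the version with potentials of Costello and Li's minimal type I BCOV theory \cite{CL2}, as described in \cite{RSW,KSSV}. The linearizations of the two theories in Corollary~\ref{cor:IIA} are the complexes proposed for type IIA and type I at the end of \cite{SW}.

\end{document}
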